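\documentclass[letterpaper]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\dc}{{\mathrm{d}}^c}
\newcommand{\M}{\mathcal{M}}
\newcommand{\osheaf}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\modmod}{/\!/}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dist}{\operatorname{dist}}

\title{Convex K\"ahler potentials and symplectic reduction}
\author{Claude}
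\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heinzner and Stratmann proved that the symplectic reduction of a K\"ahler
manifold by a proper Hamiltonian action of an arbitrary Lie group is a normal
K\"ahler space and is locally an analytic Hilbert quotient. We give a short
proof which takes place in a coordinate ball. A suitable invariant potential is
strictly convex on a real slice. A Laplace integral over the isotropy group then
shows that the invariant polynomials of the slice representation separate the
orbits in the zero level. The group is not complexified, and the case of compact
groups is not assumed.
\end{abstract}

Let a Lie group $G$ with Lie algebra $\g$ act properly on a K\"ahler manifold
$(X,\omega)$ by holomorphic isometries. We write $J$ for the complex structure
and $\tilde\xi$ for the vector field induced by $\xi\in\g$. Suppose that an
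equivariant momentum map $\mu:X\to\g^*$ is given, so that
$\de\mu^\xi=\imath_{\tilde\xi}\omega$. Put $\M=\mu^{-1}(0)$ and let
$p:\M\to\M/G$ be the quotient map. A function $f$ on an open subset of $\M/G$ is
a section of $\osheaf_{\M/G}$ if $f\circ p$ is locally the restriction of a
holomorphic function on an open subset of $X$. Our purpose is to give a simple
proof of the following theorem of Heinzner and Stratmann \cite{HS20} and of the
results accompanying it.

\begin{theorem}\label{thm_space}
The sheaf $\osheaf_{\M/G}$ makes $\M/G$ a reduced normal complex space.
\end{theorem}

For compact groups see \cite{HHL94,HL94,Sja95}, which build on the work of Kempf
and Ness \cite{KN79}. Certain non-compact groups were treated in the theses of
Ammon and Kurtdere (see the introduction of \cite{HS20}). For arbitrary $G$ the
only proof known to us is that of \cite{HS20}.

Theorem~\ref{thm_space} follows from a local statement. For a $G$-stable open set
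$U\subset X$ let $U\modmod G$ be the quotient of $U$ in which points are
identified when all invariant holomorphic functions on $U$ agree on them. It
carries the quotient topology and the direct image of the sheaf of invariant
holomorphic functions. If this ringed space is a complex space, it is called the
analytic Hilbert quotient.

\begin{theorem}\label{thm_local}
Each $x\in\M$ has arbitrarily small $G$-stable open neighborhoods $U$ such that
$U\modmod G$ is a reduced normal complex space and the map
$$(\M\cap U)/G\longrightarrow U\modmod G$$
induced by the inclusion is biholomorphic.
\end{theorem}

We use $\dc=\frac{1}{2i}(\partial-\bar\partial)$, so that
$\dc\rho=-\frac12\,\de\rho\circ J$. A \emph{potential} on a $G$-stable open set is
a smooth $G$-invariant real function $\rho$ with
\begin{equation}\label{eq_potential}
\omega=\de\dc\rho\qquad\text{and}\qquad
\mu^\xi=-\dc\rho(\tilde\xi)=\tfrac12(J\tilde\xi)\rho\quad\text{for all }\xi\in\g .
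\end{equation}

\begin{theorem}\label{thm_potential}
Each $x\in\M$ has a $G$-stable open neighborhood which carries a potential.
\end{theorem}

The potentials descend to a K\"ahler structure in the sense of
Definition~\ref{def_Kaehler}. By a stratum of $\M$ we mean the set of all points of
$\M$ whose isotropy groups lie in a given conjugacy class.

\begin{corollary}\label{cor_Kaehler}
The space $\M/G$ carries exactly one K\"ahler structure $\{\bar\rho_\alpha\}$
such that, for every stratum $N$, the functions $\bar\rho_\alpha$ are smooth on
$N/G$ and satisfy $p^*\de\dc\bar\rho_\alpha=\omega\vert_N$.
\end{corollary}

The proof in \cite{HS20} constructs Stein tubes around $G$ and a topology whose
components replace complex orbits. It applies the quotient theory of \cite{Hei91}
for Stein manifolds, and it locates the critical points of a potential by means of
the Hilbert--Mumford criterion, a Hessian computation for circle actions and a
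mountain pass argument. None of this is needed here. We keep from \cite{HS20} the
plan of comparing $\M/G$ with the quotient of a slice representation $V$ of an
isotropy group $K$ by means of a potential. The comparison itself rests on one
estimate, Proposition~\ref{prop_peak}. If $\lambda$ is the complex linear function
on $V$ whose real part is the differential of a convex potential at a point of
$\M$, then the invariant functions
$$v\longmapsto\int_K e^{n\lambda(kv)}\,\de k$$
peak, relative to the potential, along the orbit of this point. This separates the
orbits in $\M$. It also shows that the image of $\M$ is a neighborhood of the
origin in the quotient of $V$, and that the reduced potential is plurisubharmonic.

Laplace's method for such integrals is not new. Franks and Walter
\cite[Section~3]{FW20} apply it to $\int_K\langle v,kv\rangle^n\,\de k$ at a zero of
the linear momentum map, in order to compute the minimal length in an orbit closure.
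Our asymptotic computation is a variant of theirs. What we add is to carry it out
for an arbitrary strictly convex function, with extra real variables accounting
for $G/K$, and to let it take the place of the Kempf--Ness theory.

Besides standard local tools (linearization of compact groups, slices for proper
actions, the lemmas of Poincar\'e and Dolbeault), the proofs of the three theorems
use only the classical facts listed in Section~\ref{subsect_invariants}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The linear case}\label{sect_linear}
In this section $K$ is a compact Lie group with Lie algebra $\kk$ and normalized
Haar measure $\de k$, and $V$ is a finite-dimensional unitary representation of
$K$. All balls are open and centered at the origin.

\subsection{Invariant polynomials}\label{subsect_invariants}
By Hilbert's theorem $\C[V]^K$ is generated by finitely many homogeneous
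polynomials $P_1,\dots,P_r$ of positive degrees $d_1,\dots,d_r$. The image $Z$ of
$$P=(P_1,\dots,P_r):V\to\C^r$$
is a closed, irreducible, normal algebraic subvariety \cite[II.3]{Kra84}. It is
therefore also normal as a complex space \cite{Zar50}. We will use two standard
properties of normal spaces \cite[Chapters 7 and 8]{GR84}.
\begin{enumerate}
\item[(N1)] A locally uniform limit of holomorphic functions on a normal complex
space is holomorphic.
\item[(N2)] A holomorphic homeomorphism from a reduced complex space onto a normal
one is biholomorphic.
\end{enumerate}
The Taylor polynomials of a $K$-invariant holomorphic function on a ball in $V$, or
on $V$ itself, are $K$-invariant. Hence such a function is a locally uniform limit
of polynomials in $P$. In particular it is constant on the fibers of $P$.

\subsection{Convex functions on the fibers}
Let $R$ be an orthogonal real representation of $K$ and $\Sigma\subset R\oplus V$ a
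ball. Let $\phi:\Sigma\to\R$ be smooth and $K$-invariant, and suppose that for some
$c>0$
\begin{equation}\label{eq_convex}
\phi(\sigma')\geq\phi(\sigma)+\de\phi_\sigma(\sigma'-\sigma)+c\,|\sigma'-\sigma|^2
\qquad\text{for all }\sigma,\sigma'\in\Sigma .
\end{equation}

\begin{definition}
A point $\sigma=(\eta,s)\in\Sigma$ is \emph{relatively critical} if
$\de\phi_\sigma$ vanishes on $R\oplus\kk^\C s$.
\end{definition}

\begin{proposition}\label{prop_peak}
Let $\sigma=(\eta,s)$ be relatively critical. There are $K$-invariant holomorphic
functions $F_1,F_2,\dots$ on $V$ such that
\begin{align}
\tfrac1n\log|F_n(s')|&\leq\phi(\sigma')-c\,\dist(\sigma',K\sigma)^2
\quad\text{for all }\sigma'=(\eta',s')\in\Sigma,\label{eq_upper}\\
\tfrac1n\log|F_n(s)|&\to\phi(\sigma)\quad\text{as }n\to\infty.\label{eq_lower}
\end{align}
In particular, if $P(s')=P(s)$ and $\sigma'\notin K\sigma$, then
$\phi(\sigma')>\phi(\sigma)$.
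\end{proposition}

\begin{proof}
Since $\de\phi_\sigma$ vanishes on $R$, it is the real part of a complex linear
function $\lambda$ of the $V$-component. The real part of $\lambda$ vanishes on the
complex subspace $\kk^\C s$, hence so does $\lambda$. Define
$$F_n(v)=e^{n\phi(\sigma)}\int_K e^{n\lambda(kv-s)}\,\de k .$$
Inequality \eqref{eq_convex} for the points $\sigma$ and $k\sigma'$ reads
\begin{equation}\label{eq_support}
\phi(\sigma)+\re\lambda(ks'-s)\leq\phi(\sigma')-c\,|k\sigma'-\sigma|^2 ,
\end{equation}
and \eqref{eq_upper} follows.

For \eqref{eq_lower} we write
$$I_n=e^{-n\phi(\sigma)}F_n(s)=\int_{Ks}e^{n\lambda(v-s)}\,\de\nu(v),$$
where $\nu$ is the invariant probability measure on the compact manifold $Ks$.
Taking $\sigma'=\sigma$ in \eqref{eq_support} gives
$\re\lambda(v-s)\leq-c|v-s|^2$ for $v\in Ks$. So the part of the integral outside a
neighborhood of $s$ is exponentially small. Parametrize a small neighborhood by
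$t\mapsto v(t)$, with $t$ near $0\in\R^l$ and $v(0)=s$. As $\lambda$ vanishes on
$T_s(Ks)=\kk s$, there are a complex quadratic form $Q$ and a constant $a>0$ with
$$\lambda(v(t)-s)=-Q(t)+O(|t|^3),\qquad \re\lambda(v(t)-s)\leq-a|t|^2 .$$
Thus $\re Q$ is positive definite. We replace $t$ by $t/\sqrt n$ and obtain by
dominated convergence
$$n^{l/2}I_n\longrightarrow b\int_{\R^l}e^{-Q(t)}\,\de t ,$$
where $b>0$ is the density of $\nu$ at $t=0$. If $\re Q$ and $\im Q$ are
diagonalized simultaneously, the last integral becomes a positive multiple of a
product of integrals $\int_\R e^{-(1+i\theta)t^2}\de t$ with $\theta\in\R$. None of
these is zero. Hence $|I_n|^{1/n}\to1$, which is \eqref{eq_lower}.

Finally, $P(s')=P(s)$ implies $F_n(s')=F_n(s)$ for all $n$. Then \eqref{eq_upper}
and \eqref{eq_lower} give
$\phi(\sigma)\leq\phi(\sigma')-c\,\dist(\sigma',K\sigma)^2$.
\end{proof}

The following consequence is well known, as is the use of homogeneity in its proof
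(cf.\ \cite{Sch89}).

\begin{corollary}\label{cor_linear}
For every ball $S\subset V$ the set $P(S)$ is a neighborhood of $0$ in $Z$. Every
$K$-invariant holomorphic function on $S$ agrees near $0$ with $h\circ P$ for some
$h\in\osheaf_{Z,0}$.
\end{corollary}

\begin{proof}
Take $R=0$ and $\phi(s)=|s|^2$. The relatively critical points form a closed cone
$C\subset V$. Every fiber of $P$ is closed and stable under the operators
$\exp\kappa$, $\kappa\in\kk^\C$. So it has a point of minimal norm, and this point
lies in $C$. If $s\in C\setminus\{0\}$, then $P(s)\neq0$, for otherwise
Proposition~\ref{prop_peak} would give $\phi(0)>\phi(s)$. By homogeneity and
compactness of the unit sphere there is a $\delta>0$ with
$$\max_j|P_j(s)|^{1/d_j}\geq\delta\,|s|\qquad\text{for all }s\in C .$$
Hence every point of $Z$ close to $0$ has a preimage in $S$.

An invariant holomorphic function on $S$ is, on a smaller ball $S'$, the uniform
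limit of functions $h_n\circ P$ with polynomials $h_n$. The $h_n$ converge
uniformly on the neighborhood $P(S')$ of $0$, and (N1) applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Slice coordinates}\label{sect_slice}
We return to the action of $G$ and fix $x\in\M$. In this section we choose
coordinates at $x$ in which the $K$-invariant functions on a slice visibly extend
to $G$-invariant functions.

\subsection{Construction of the coordinates}
The isotropy group $K=G_x$ is compact. Choose a $K$-stable decomposition
$\g=\kk\oplus\m$. For $\zeta=\xi+i\eta\in\g^\C$ put
$\tilde\zeta=\tilde\xi+J\tilde\eta$. We write $\g\cdot y$ and $\g^\C\cdot y$ for
the subspaces of $T_yX$ formed by the values of the corresponding vector fields.

Since $\mu$ vanishes on $G\cdot x$, this orbit is isotropic and hence totally real.
Therefore $\zeta\mapsto\tilde\zeta_x$ embeds $\m^\C$ in $T_xX$. We give $T_xX$ the
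Hermitian norm $|v|^2=\frac12\omega_x(v,Jv)$ and let $V$ be the orthogonal
complement of $\m^\C$. Thus
$$T_xX=\m^\C\oplus V$$
as unitary representations of $K$.

\begin{lemma}\label{lem_chart}
There is a $K$-equivariant holomorphic chart which identifies a neighborhood of $x$
with a ball $\Omega\subset\m^\C\oplus V$, maps $x$ to $0$, has the identity as
differential at $x$, and has the following properties.
\begin{enumerate}
\item[(a)] $\tilde\eta(\tau\eta,s)=(\eta,0)$ for $\eta\in\m$, $\tau\in\C$ and
$(\tau\eta,s)\in\Omega$.
\item[(b)] $\g^\C\cdot(\zeta,s)=\m^\C\oplus\kk^\C s$ for all $(\zeta,s)\in\Omega$. If
$\zeta\in\m$, then $\g\cdot(\zeta,s)=\m\oplus\kk s$.
\item[(c)] Let $\Sigma=\Omega\cap(i\m\oplus V)$. Then $Y=G\cdot\Sigma$ is open in
$X$ and the map $G\times^K\Sigma\to Y$, $[g,\sigma]\mapsto g\cdot\sigma$, is a
diffeomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Averaging a holomorphic chart over $K$ linearizes the action of $K$ at $x$. In this
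way we regard a ball in $V$ as a $K$-stable complex submanifold of $X$ with tangent
space $V$ at $x$. For small $(\zeta,s)\in\m^\C\oplus V$ let $E(\zeta,s)$ be the
point reached from $s$ by following $\tilde\zeta$ for time one. The map $E$ is
$K$-equivariant. It is holomorphic, because solutions of holomorphic differential
equations depend holomorphically on parameters and initial values. Its differential
at $0$ is the identity, so its inverse is a chart.

For $\zeta\in\m^\C$ define $A_\zeta:\g^\C\to\g^\C$ by
$$A_\zeta(\zeta'+\kappa)=\frac{e^{\ad\zeta}-1}{\ad\zeta}\,\zeta'+e^{\ad\zeta}\kappa
\qquad(\zeta'\in\m^\C,\ \kappa\in\kk^\C).$$
We claim that in the chart
\begin{equation}\label{eq_fields}
\big(A_\zeta(\zeta'+\kappa)\big)^{\sim}(\zeta,s)=(\zeta',\kappa s).
\end{equation}
If $\zeta,\zeta',\kappa$ are real, this is obtained by differentiating
$$\exp(\zeta+t\zeta')\exp(t\kappa)\cdot s=E(\zeta+t\zeta',\exp(t\kappa)s)$$
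at $t=0$. Both sides of \eqref{eq_fields} are holomorphic in $\zeta$ and complex
linear in $(\zeta',\kappa)$, so the claim holds in general. Now (a) follows from
$A_{\tau\eta}\eta=\eta$. Since $A_0$ is the identity, $A_\zeta$ is invertible for
small $\zeta$, and it preserves $\g$ for real $\zeta$. This gives (b).

The submanifold $\Sigma$ is $K$-stable and $T_xX=T_x(G\cdot x)\oplus T_x\Sigma$. By
the slice theorem for proper actions \cite[Sections 2.3 and 2.4]{DK00}, such a
submanifold satisfies (c) once it is small enough.
\end{proof}

The ball $\Omega$ may be replaced by any smaller one, and $\Sigma$ and $Y$ are then
shrunk with it. The sets $Y$ form a basis of $G$-stable neighborhoods of $x$.

\subsection{Invariant functions}
\begin{lemma}\label{lem_extend}
Let $u:\Omega\to\C$ be smooth and $K$-invariant with $\tilde\xi u=0$ for all
$\xi\in\g$. Then there is a smooth $G$-invariant function on $Y$ which agrees with
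$u$ in a neighborhood of $\Sigma$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem_chart}(c) the formula $\hat u(g\cdot\sigma)=u(\sigma)$ defines a
smooth invariant function on $Y$. The points $\exp(\xi)\cdot\sigma$, with $\xi$
small and $\sigma\in\Sigma$ close to a given point of $\Sigma$, fill a neighborhood
of that point. At these points $u$ has the value $u(\sigma)$.
\end{proof}

If $F$ is a $K$-invariant holomorphic function on $V$, then $\de F_s$ vanishes on
$\kk^\C s$. By Lemma~\ref{lem_chart}(b) the function $u(\zeta,s)=F(s)$ satisfies the
assumption of Lemma~\ref{lem_extend}. Its invariant extension is holomorphic near
$\Sigma$ and hence on $Y$. In particular, with $P$ and $Z$ as in
Section~\ref{subsect_invariants}, the map
$$\pi:Y\to Z,\qquad \pi\big(g\cdot(i\eta,s)\big)=P(s),$$
is $G$-invariant and holomorphic.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Invariant potentials}\label{sect_potential}
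We now construct a potential on $Y$ and arrange that
Proposition~\ref{prop_peak} applies to its restriction to $\Sigma$.

\subsection{Existence}
\begin{proof}[Proof of Theorem~\ref{thm_potential}]
The maps $H_t(g\cdot\sigma)=g\cdot(t\sigma)$, $0\leq t\leq1$, form an equivariant
deformation retraction of $Y$ onto $G\cdot x$. The homotopy operator of the
Poincar\'e lemma yields a real $G$-invariant $1$-form $\beta$ on $Y$ which vanishes
along $G\cdot x$ and satisfies $\de\beta=\omega-H_0^*\omega$. The orbit is
isotropic, so $\de\beta=\omega$. By Cartan's formula $\mu^\xi+\beta(\tilde\xi)$ is
locally constant. It vanishes on $G\cdot x$, which meets every component of $Y$.
Thus
$$\de\beta=\omega\qquad\text{and}\qquad\mu^\xi=-\beta(\tilde\xi).$$
It suffices to find, after shrinking, a $G$-invariant function $u:Y\to\C$ with
$\bar\partial u=\beta^{0,1}$. Indeed, then
$\beta=\bar\partial u+\partial\bar u=\de\re u+2\,\dc\im u$, and $\rho=2\im u$
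satisfies \eqref{eq_potential}.

We shrink $\Omega$ so that $\beta$ is defined on it. As $\omega$ is of type
$(1,1)$, the form $\beta^{0,1}$ is $\bar\partial$-closed. The Dolbeault lemma and
averaging give a $K$-invariant function $u_0$ on $\Omega$ with
$\bar\partial u_0=\beta^{0,1}$. Since $\beta^{0,1}$ is $G$-invariant, $\tilde\xi u_0$
is holomorphic for every $\xi\in\g$. Let $\xi_j$ be a basis of $\m$, write
$\zeta=\sum\zeta_j\xi_j$ and define a holomorphic function on $\Omega$ by
$$f(\zeta,s)=\sum_j\zeta_j\int_0^1(\tilde\xi_ju_0)(t\zeta,s)\,\de t .$$
For real $\zeta$, Lemma~\ref{lem_chart}(a) shows that
$f(\zeta,s)=u_0(\zeta,s)-u_0(0,s)$. A holomorphic function on $\Omega$ is determined
by its values at the points with real $\zeta$. Hence $f$ is $K$-invariant.

The function $u=u_0-f$ is $K$-invariant, solves $\bar\partial u=\beta^{0,1}$, and
equals $u_0(0,s)$ for real $\zeta$. By the second part of Lemma~\ref{lem_chart}(b)
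the holomorphic functions $\tilde\xi u$, $\xi\in\g$, vanish for real $\zeta$. So they
vanish on $\Omega$. The invariant extension of $u$ given by Lemma~\ref{lem_extend}
solves the equation near $\Sigma$ and hence on $Y$.
\end{proof}

\begin{remark}
The proof also works at any point $x\in X$ whose orbit is totally real, under the
obviously necessary condition $\mu(x)\vert_\kk=0$. In this case
$\beta_0(\tilde\xi)=-\mu^\xi$ defines an invariant primitive $\beta_0$ of
$\omega\vert_{G\cdot x}$, and one adds $H_0^*\beta_0$ to $\beta$. This covers
\cite[Theorem~5]{HS20}, where it is assumed instead that $H^1_{dR}(G^0)=0$ and that
$\omega\vert_{G\cdot x}=\de\beta_1$. For the left invariant form $-\mu(x)$ on $G$ and
the pullback of $\beta_1$ have the same differential, and thus the same periods on
$G^0$. Hence $\mu^\kappa(x)=0$ for all $\kappa\in\kk$ with $\exp\kappa=e$, and these
$\kappa$ span $\kk$.
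\end{remark}

\subsection{Convexity on the slice}
We apply the terminology of Section~\ref{sect_linear} with $R=i\m$.

\begin{lemma}\label{lem_convex}
After shrinking $\Omega$, there is a potential $\rho$ on $Y$ such that
$\phi=\rho\vert_\Sigma$ has the following properties.
\begin{enumerate}
\item[(a)] $\phi(0)=0$, $\de\phi_0=0$, and the Hessian of $\phi$ is at least the
identity throughout $\Sigma$. In particular \eqref{eq_convex} holds with
$c=\frac12$, and $\phi(\sigma)\geq\frac12|\sigma|^2$.
\item[(b)] The relatively critical points of $\phi$ are the points of
$\M\cap\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho$ be any potential. From $\de\dc\rho=\omega$ we get
$$\rho(0,s)=\re q(s)+|s|^2+O(|s|^3)$$
with a $K$-invariant holomorphic polynomial $q$. This polynomial extends to a
$G$-invariant holomorphic function on $Y$. The real part of such a function is
pluriharmonic and is annihilated by all $\tilde\xi$ and $J\tilde\xi$. We may
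therefore subtract it from $\rho$ and assume $q=0$.

Since $\de\mu^\eta=\imath_{\tilde\eta}\omega$ and $V$ is orthogonal to $\m^\C$, we
have $\mu^\eta(it\eta,s)=2t|\eta|^2$ up to terms of third order in $(\eta,s)$. By
Lemma~\ref{lem_chart}(a) and \eqref{eq_potential},
$$\phi(i\eta,s)=\rho(0,s)+2\int_0^1\mu^\eta(it\eta,s)\,\de t
=|s|^2+2|\eta|^2+O\big(|(i\eta,s)|^3\big).$$
This proves (a).

By \eqref{eq_potential}, a point $\sigma=(i\eta,s)\in\Sigma$ lies in $\M$ if and only
if $\de\rho$ vanishes on $\g^\C\cdot\sigma$. From
$T_\sigma X=\g\cdot\sigma+T_\sigma\Sigma$ and Lemma~\ref{lem_chart}(b) we obtain
$$\g^\C\cdot\sigma=\g\cdot\sigma+(i\m\oplus\kk^\C s).$$
As $\de\rho$ always vanishes on $\g\cdot\sigma$, (b) follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Complex structure on the reduction}\label{sect_complex}
In this section we prove Theorems~\ref{thm_local} and~\ref{thm_space}. We first
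identify a neighborhood of $p(x)$ with an open subset of $Z$ and then compare the
structure sheaves.

Let $\rho$ be as in Lemma~\ref{lem_convex} and choose $\varepsilon>0$ such that
$\{\phi\leq\varepsilon\}$ is a compact subset of $\Sigma$. The set
$\{\rho<\varepsilon\}\subset Y$ contains a ball in $V$. By
Corollary~\ref{cor_linear} its image under $\pi$ contains an open neighborhood $W$
of $0$ in $Z$. We put
$$U=\{y\in Y\mid\rho(y)<\varepsilon,\ \pi(y)\in W\},\qquad\M_U=\M\cap U .$$
From now on $\pi$ denotes the surjective map $U\to W$, and
$\bar\pi:\M_U/G\to W$ is the map induced by it.

\subsection{The local homeomorphism}
\begin{proposition}\label{prop_homeo}
The map $\bar\pi$ is a homeomorphism. For every open set $W'\subset W$, each
$G$-invariant holomorphic function on $\pi^{-1}(W')$ is constant on the fibers of
$\pi$.
\end{proposition}

\begin{proof}
Let $\sigma=(i\eta,s)$ and $\sigma'=(i\eta',s')$ be points of $\M\cap\Sigma$ with
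$P(s)=P(s')$. Both are relatively critical. If $\sigma'\notin K\sigma$,
Proposition~\ref{prop_peak} gives $\phi(\sigma')>\phi(\sigma)$ as well as
$\phi(\sigma)>\phi(\sigma')$. Hence the induced map $(\M\cap Y)/G\to Z$ is
injective. It is continuous, so its restriction to the compact set
$(\M\cap\{\rho\leq\varepsilon\})/G$ is a topological embedding. Therefore $\bar\pi$
is a homeomorphism onto its image.

Let $F$ be an invariant holomorphic function on $\pi^{-1}(W')$, let
$y\in\pi^{-1}(W')$, and let $A$ be the set of all points in the $\pi$-fiber of $y$
at which $F$ has the value $F(y)$. The set $A$ is $G$-stable, and
$A\cap\Sigma\cap\{\rho\leq\rho(y)\}$ is compact by the choice of $\varepsilon$. So
$\rho\vert_A$ attains its minimum at some point $y_0$. The holomorphic maps $\pi$
and $F$ are annihilated by $\tilde\xi$ and thus by $J\tilde\xi$. Hence the integral
curve of $J\tilde\xi$ through $y_0$ stays in $A$ for small times, and
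$$2\mu^\xi(y_0)=(J\tilde\xi)\rho\,(y_0)=0\qquad\text{for all }\xi\in\g .$$
Thus $A$ meets $\M$. Taking $W'=W$ and $F$ constant, we see that $\bar\pi$ is
surjective. For general $F$ we see that $F(y)$ is the value of $F$ on the unique
$G$-orbit in $\M\cap\pi^{-1}(\pi(y))$.
\end{proof}

\subsection{The structure sheaves}
We begin with the stalk at the center of the chart.

\begin{lemma}\label{lem_stalk}
Pullback by $\bar\pi$ is an isomorphism $\osheaf_{Z,0}\to\osheaf_{\M/G,p(x)}$.
\end{lemma}

\begin{proof}
The pullback is well defined because $\pi$ is holomorphic, and it is injective by
Proposition~\ref{prop_homeo}. For surjectivity, let $F$ be holomorphic on a ball
$\Omega'\subset\Omega$ and constant on $\Omega'\cap G\cdot y$ for each $y\in\M$.

Let $y=(i\eta,s)\in\M\cap\Sigma\cap\Omega'$. The function
$\tau\mapsto F(\tau\eta,s)$ is holomorphic on a disc containing $0$ and $i$. By
Lemma~\ref{lem_chart}(a) the points $((i+t)\eta,s)$ lie in $G\cdot y$ for small
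real $t$. The function is therefore constant, and $F(y)=F(0,s)$. Applying this to
the points $k\cdot y$ we find
$$F(y)=\int_KF(0,ks)\,\de k .$$
The right hand side is a $K$-invariant holomorphic function of $s\in\Omega'\cap V$.
By Corollary~\ref{cor_linear} it equals $h(P(s))$ near $0$ for some
$h\in\osheaf_{Z,0}$. Thus $F=h\circ\pi$ on $\M\cap\Sigma$ near $x$, and the germ on
$\M/G$ defined by $F$ is $h\circ\bar\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_local}]
Let $y\in\M_U$. The whole construction, centered at $y$ instead of $x$, gives a
homeomorphism $\bar\pi_y$ from a neighborhood of $p(y)$ onto a neighborhood of $0$
in a normal variety $Z_y$. By Lemma~\ref{lem_stalk} at $y$, applied to the
components of $\pi$, the map $\bar\pi\circ\bar\pi_y^{-1}$ is holomorphic near $0$.
It is a homeomorphism onto an open subset of $Z$, so it is biholomorphic near $0$
by (N2). Using Lemma~\ref{lem_stalk} at $y$ once more, we get
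$$\osheaf_{\M/G,p(y)}=\bar\pi_y^*\osheaf_{Z_y,0}=\bar\pi^*\osheaf_{Z,\pi(y)} .$$
Hence $\bar\pi:\M_U/G\to W$ is an isomorphism of ringed spaces.

It remains to identify $W$ with $U\modmod G$. The components of $\pi$ are invariant
holomorphic functions, and all such functions are constant on the fibers of $\pi$.
So $U\modmod G=W$ as sets. The quotient topology is the given topology of $W$,
because $\pi$ is continuous and $\pi\vert_{\M_U}=\bar\pi\circ p$ is a quotient map.
Finally let $F$ be an invariant holomorphic function on $\pi^{-1}(W')$. By
Proposition~\ref{prop_homeo} we have $F=h\circ\pi$ for a function $h$ on $W'$. Then
$h\circ\bar\pi$ is a section of $\osheaf_{\M/G}$, so $h$ is holomorphic. Conversely
every $h\in\osheaf_Z(W')$ pulls back to an invariant holomorphic function.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_space}]
The space $\M/G$ is Hausdorff since the action is proper. By
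Theorem~\ref{thm_local} it is locally isomorphic to reduced normal complex spaces.
\end{proof}

\begin{remark}
We have seen that for a section $f$ of $\osheaf_{\M/G}$ the function $f\circ p$
extends to an invariant holomorphic function near each orbit. By
Proposition~\ref{prop_homeo} the germs of these extensions are unique, so they glue
on a neighborhood of the domain of $f\circ p$. One therefore obtains the same sheaf
by requiring extensions near whole orbits or near the whole domain, as is done in
\cite{HS20}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{K\"ahler structure on the reduction}\label{sect_Kaehler}
The restriction of a potential $\rho$ to $\M$ induces a continuous function
$\bar\rho$ on an open subset of $\M/G$. We show that these functions form the
K\"ahler structure of Corollary~\ref{cor_Kaehler}.

A continuous function on a complex space is plurisubharmonic if its pullback by
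every holomorphic map from a disc is subharmonic. By \cite{FN80} this holds if and
only if it is locally the restriction of a plurisubharmonic function in a local
embedding.

\begin{definition}\label{def_Kaehler}
A continuous function $\psi$ is \emph{strictly plurisubharmonic} if for every
smooth real function $\chi$ each point has a neighborhood on which $\psi+t\chi$ is
plurisubharmonic for all small $|t|$. A \emph{K\"ahler structure} is a family of
such functions on the members of an open covering whose differences are locally
real parts of holomorphic functions. Two families are identified if their union is
again a K\"ahler structure.
\end{definition}

\subsection{Plurisubharmonicity}
\begin{lemma}\label{lem_psh}
For $\rho$ as in Lemma~\ref{lem_convex}, the function $\bar\rho$ is strictly
plurisubharmonic on $\M_U/G=W$.
\end{lemma}

\begin{proof}
It is enough to consider smooth functions $\chi$ on $\C^r$. For small $|t|$ the
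function $\phi+t\,\chi\circ P$ on $\Sigma$ satisfies \eqref{eq_convex} with
$c=\frac14$, and it has the same relatively critical points as $\phi$. Apply
Proposition~\ref{prop_peak} to it at a point $\sigma\in\M_U\cap\Sigma$. The
functions $F_n$ define invariant holomorphic functions on $U$, hence functions
$h_n\in\osheaf_Z(W)$. By \eqref{eq_upper} and \eqref{eq_lower},
$$\tfrac1n\log|h_n|\leq\bar\rho+t\chi\quad\text{on }W,$$
with equality in the limit at $\pi(\sigma)$. As $\sigma$ varies, this exhibits the
continuous function $\bar\rho+t\chi$ as a supremum of plurisubharmonic functions.
So it satisfies the sub-mean value inequality on every holomorphic disc.
\end{proof}

\subsection{The strata}
\begin{lemma}\label{lem_strata}
Every stratum $N$ is a submanifold of $X$, the set $N/G$ is a locally closed complex
submanifold of $\M/G$, and $p:N\to N/G$ is a submersion. For every potential $\rho$
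the function $\bar\rho$ is smooth on $N/G$ and $p^*\de\dc\bar\rho=\omega\vert_N$.
\end{lemma}

\begin{proof}
Center the chart at $x\in N$. Then $N\cap Y=G\cdot(\M\cap\Sigma^K)$. At
$\sigma=(i\eta,s)\in\Sigma^K$ we have $\kk^\C s=0$, and $\de\phi_\sigma$ is
$K$-invariant. So $\sigma\in\M$ if and only if $\de\phi_\sigma$ vanishes on $i\m^K$.
By Lemma~\ref{lem_convex}(a) and the implicit function theorem, $\M\cap\Sigma^K$ is
near $0$ the graph of a smooth map from $V^K$ to $i\m^K$. The linear functions on
$V^K$ extend to invariant polynomials on $V$, so $P$ embeds $V^K$ in $Z$. This
proves the first sentence and the smoothness of $\bar\rho$ on $N/G$.

It also shows that $T_xN+\g^\C\cdot x=\m^\C\oplus V^K$ is a complex subspace, which
$\de\pi_x$ maps complex linearly onto the tangent space of $N/G$. On this subspace
$\de\rho=\de\bar\rho\circ\de\pi$, since the two sides agree on $T_xN$ and vanish on
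$\g^\C\cdot x$. Hence $\dc\rho=p^*\dc\bar\rho$ on $T_xN$. The point $x\in N$ was
arbitrary, so we may apply $\de$ to this identity.
\end{proof}

\begin{lemma}\label{lem_pluriharmonic}
Let $\delta$ be a continuous real function on an open subset of $\M/G$ which is
pluriharmonic on $N/G$ for every stratum $N$. Then $\delta$ is locally the real part
of a holomorphic function.
\end{lemma}

\begin{proof}
We may assume that $\delta$ is defined on $W$ and work near $0$. Only finitely many
strata meet $U$, since a representation of $K$ has finitely many orbit types. Let
$A\subset W$ be the set of points at which the corresponding manifold $N/G$ has
dimension less than $\dim Z$. Near any other point $N/G$ fills out $W$, because $Z$
is locally irreducible. So $A$ is closed in $W$.

Let $S\subset V$ be a ball with $P(S)\subset W$. The map $P$ has generic rank
$\dim Z$. Thus $S\cap P^{-1}(A)$ is closed in $S$ and is a countable union of
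nowhere dense locally analytic sets. In particular it is polar, hence removable for
continuous harmonic functions. The function $\delta\circ P$ is pluriharmonic outside
this set. So it is harmonic on $S$, hence real analytic, hence pluriharmonic on
$S$. We write it as the real part of a holomorphic function, average over $K$ and
apply Corollary~\ref{cor_linear}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_Kaehler}]
Cover $\M$ by sets $U_\alpha$ as in Section~\ref{sect_complex}, with potentials
$\rho_\alpha$. The functions $\bar\rho_\alpha$ are strictly plurisubharmonic by
Lemma~\ref{lem_psh} and behave as required on the strata by
Lemma~\ref{lem_strata}. The difference of any two continuous functions with this
behavior is pluriharmonic on each $N/G$, since $p:N\to N/G$ is a submersion. By
Lemma~\ref{lem_pluriharmonic} it is locally the real part of a holomorphic
function. This shows both that the $\bar\rho_\alpha$ form a K\"ahler structure and
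that this structure is unique.
\end{proof}

\begin{thebibliography}{HHL94}

\bibitem[DK00]{DK00}
J.~J. Duistermaat and J.~A.~C. Kolk.
\newblock {\em Lie groups}.
\newblock Universitext, Springer, 2000.

\bibitem[FN80]{FN80}
J.~E. Forn{\ae}ss and R.~Narasimhan.
\newblock The Levi problem on complex spaces with singularities.
\newblock {\em Math. Ann.}, 248:47--72, 1980.

\bibitem[FW20]{FW20}
C.~Franks and M.~Walter.
\newblock Minimal length in an orbit closure as a semiclassical limit.
\newblock arXiv:2004.14872, 2020.

\bibitem[GR84]{GR84}
H.~Grauert and R.~Remmert.
\newblock {\em Coherent analytic sheaves}.
\newblock Grundlehren 265, Springer, 1984.

\bibitem[Hei91]{Hei91}
P.~Heinzner.
\newblock Geometric invariant theory on Stein spaces.
\newblock {\em Math. Ann.}, 289:631--662, 1991.

\bibitem[HHL94]{HHL94}
P.~Heinzner, A.~T. Huckleberry, and F.~Loose.
\newblock K\"ahlerian extensions of the symplectic reduction.
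\newblock {\em J. Reine Angew. Math.}, 455:123--140, 1994.

\bibitem[HL94]{HL94}
P.~Heinzner and F.~Loose.
\newblock Reduction of complex Hamiltonian $G$-spaces.
\newblock {\em Geom. Funct. Anal.}, 4:288--297, 1994.

\bibitem[HS20]{HS20}
P.~Heinzner and B.~Stratmann.
\newblock Invariant K\"ahler potentials and symplectic reduction.
\newblock arXiv:2002.00191, 2020. Published in {\em Ann. Sc. Norm. Super. Pisa
Cl. Sci.}

\bibitem[KN79]{KN79}
G.~Kempf and L.~Ness.
\newblock The length of vectors in representation spaces.
\newblock In {\em Algebraic geometry}, Lecture Notes in Math. 732, Springer, 1979.

\bibitem[Kra84]{Kra84}
H.~Kraft.
\newblock {\em Geometrische Methoden in der Invariantentheorie}.
\newblock Vieweg, 1984.

\bibitem[Sch89]{Sch89}
G.~W. Schwarz.
\newblock The topology of algebraic quotients.
\newblock In {\em Topological methods in algebraic transformation groups},
Progr. Math. 80, pages 135--151, Birkh\"auser, 1989.

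\bibitem[Sja95]{Sja95}
R.~Sjamaar.
\newblock Holomorphic slices, symplectic reduction and multiplicities of
representations.
\newblock {\em Ann. of Math.}, 141:87--129, 1995.

\bibitem[Zar50]{Zar50}
O.~Zariski.
\newblock Sur la normalit\'e analytique des vari\'et\'es normales.
\newblock {\em Ann. Inst. Fourier}, 2:161--164, 1950.

\end{thebibliography}
\end{document}
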